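\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,bm,cite}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\e}{\varepsilon}
\newcommand{\dif}{{\rm d}}
\newcommand{\kk}{{\bf k}}
\newcommand{\ku}{{\bf k}_1}
\newcommand{\kd}{{\bf k}_2}
\newcommand{\qq}{{\bf q}}
\newcommand{\va}{{\bf a}}
\newcommand{\vb}{{\bf b}}
\newcommand{\vl}{{\bf l}}
\newcommand{\vv}{{\bf v}}
\newcommand{\Sg}{\bm\Sigma}
\newcommand{\zb}{\bar z}
\newcommand{\Li}{{\rm Li}_2}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cD}{{\cal D}}

\title{The heavy quark impact factor at arbitrary momentum transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We evaluate analytically the next-to-leading logarithmic (NL$x$) impact factor of a heavy quark
at arbitrary momentum transfer. The result is exact in the quark mass and covers all colour
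channels, with and without helicity flip. It contains the known forward formula as a special
case. Away from the forward direction the colour singlet impact factor involves elliptic
dilogarithms, which we give as geometrically convergent series. We prove that its mass
dependence reduces to ordinary multiple polylogarithms if and only if the transverse momenta of
the two exchanged gluons are collinear.
\end{abstract}

\section{Introduction}

The Balitsky--Fadin--Kuraev--Lipatov (BFKL) approach sums the logarithms of the energy in QCD
amplitudes at leading~\cite{BFKLLO} and next-to-leading (NL$x$)~\cite{BFKLNLO} accuracy. It applies
at any fixed momentum transfer $t$, and its NL$x$ kernel is known for $t\neq0$~\cite{FF}. This is
the case needed for elastic and diffractive scattering.

The colliding particles enter through their impact factors. For massless partons these are known
at NL$x$ accuracy both at $t=0$~\cite{CC} and at $t\ne0$~\cite{FFKPg,FFKP}. For a heavy quark,
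Ciafaloni and Rodrigo~\cite{CR} obtained the forward impact factor as a series, and Chachamis,
De\'ak and Rodrigo~\cite{CDR,CDRproc} summed it in terms of dilogarithms. Their formula holds at
$t=0$, in the colour singlet channel and without helicity flip. For $t\neq0$, Fadin, Fiore, Kotsky
and Papa~\cite{FFKP} derived a representation by double integrals, which they evaluated only for
zero mass. The antisymmetric octet channel is tied to the quark--Reggeon vertex by the
bootstrap~\cite{BV,strong}, and the abelian part is given by the electron form factor~\cite{KLS}.
To our knowledge the non-abelian singlet part, which couples the heavy quark to the Pomeron, has
not been evaluated at $t\ne0$.

Here we perform all the integrations at arbitrary $t$ and mass. We also show that the functions
which suffice at $t=0$ cannot describe the general case. Section~\ref{sec:fact} lists the input,
Section~\ref{sec:res} states the results, Sections~\ref{sec:der} and~\ref{sec:nogo} derive them, and
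Section~\ref{sec:lim} compares them with known limits.

We organise the calculation around overlaps of light-front wave functions, a standard device
(see e.g.\ Ref.~\cite{DP}). The idea of building elliptic polylogarithms by summing ordinary ones
over powers of the nome is due to Bloch, and was extended by Brown and Levin~\cite{ell}.
Brown and Duhr~\cite{BD} proved by motivic methods that a different double integral is not
polylogarithmic.

\section{High energy factorisation}\label{sec:fact}

Let a quark of mass $m$ and momentum $p_A$ scatter off a parton of momentum $p_B$, with
$t=-\qq^2$ and $D=4+2\e$. The two Reggeized gluons attached to the quark have colours $c,c'$ and
transverse momenta $\ku$ and $\kd=\qq-\ku$. For $s\gg|t|,m^2$, in each colour channel,
\begin{equation}
{\rm Im}_s\,{\cal M}=\frac{s}{(2\pi)^{D-2}}\int\frac{\dif^{D-2}\ku}{\ku^2\kd^2}
\frac{\dif^{D-2}\ku'}{\ku'^2\kd'^2}\,\Phi(\ku,\kd)
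\int\frac{\dif\omega}{2\pi i}\Big(\frac{s}{s_0}\Big)^{\omega}{\cal G}_\omega(\ku,\ku';\qq)\,
\Phi_B(-\ku',-\kd') .
\end{equation}
We use the standard definition of the impact factor $\Phi^{cc'}$, Eq.~(2.7) of Ref.~\cite{FFKP}.
Its Born value is $g^2t^{c'}t^c$.

We set $m=1$, except in Section~\ref{sec:nogo}. The bare coupling and the gluon trajectory are
\begin{equation}
a_s=\frac{g^2\,\Gamma(1-\e)\,m^{2\e}}{(4\pi)^{2+\e}},\qquad
\omega^{(1)}(\kk)=-a_sN_c\,I_0(\kk),\qquad I_0(\kk)=\frac{\Gamma^2(\e)}{\Gamma(2\e)}(\kk^2)^\e .
\end{equation}
For a transverse vector $\vv$ we define $\phi_v\geq0$ and $Y_v$ by
$\vv^2=4\sinh^2(\phi_v/2)$ and $Y_v=2\sinh\phi_v$. A hat denotes contraction with Dirac matrices.
The helicity conserving structure $\bar u(p_{A'})\hat p_Bu(p_A)/s$ is written as $1$, and the
helicity flip structure as $\Sg\cdot\vv=\bar u(p_{A'})\hat v_\perp\hat p_Bu(p_A)/s$.

At NL$x$ accuracy $\Phi^{cc'}$ is the sum of three terms, which we take from Refs.~\cite{FFKP,FFQ}.

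\emph{The one-quark state} gives the product of two one-loop quark--Reggeon vertices, each
multiplied by $(s_0/\kk_i^2)^{\omega^{(1)}(\kk_i)/2}$. The vertex is given in Eqs.~(3.7)--(3.14) of
Ref.~\cite{FFKP} and is restated in Eq.~\eqref{vertex} below.

\emph{The quark--gluon state} has the amplitude $g^2(t^ct^g\cA_1-t^gt^c\cA_2)$ on one side of the
cut, and the same with $c',\cA_i'$ on the other. Let the gluon have momentum fraction $z=1-\zb$,
transverse momentum $\vl$ and polarisation $e$. Then
\begin{equation}\label{amps}
\begin{aligned}
\cA_1&=\cL(\vl)-\cL(\vl+\ku), & \cA_1'&=\cL'(\vl+z\qq)-\cL'(\vl+\ku-\zb\qq),\\
\cA_2&=\cL(\vl+z\ku)-\cL(\vl+\ku), & \cA_2'&=\cL'(\vl+z\ku)-\cL'(\vl+\ku-\zb\qq),
\end{aligned}
\end{equation}
where
\begin{equation}
\cL(\vl)=\bar u\,\frac{\hat e^*_\perp(z^2-z\hat l_\perp)+2e^*_{\perp\mu}l_\perp^\mu}{\vl^2+z^2}\,
\frac{\hat p_B}{s}\,u(p_A),
\end{equation}
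and $\cL'$ has $u(p_{A'})$ in place of $u(p_A)$. The measure is
$\dif z\,\dif^{2+2\e}\vl/[2z\zb(2\pi)^{3+2\e}]$, with the cut $z>\vl^2/s_\Lambda$ and
$s_\Lambda\to\infty$.

\emph{The BFKL counterterm} subtracts the $z\to0$ limit of this integrand, with $\int\dif z/z$
replaced by $\log[s_\Lambda/(\sqrt{s_0}\,|\vl|)]$.

\section{The analytic impact factor}\label{sec:res}

In any dimension the three terms combine into
\begin{align}
\Phi^{cc'}&=g^2\Big\{t^{c'}t^c\,(1+a_sU)+\tfrac14\,\delta^{cc'}a_sW\Big\},\label{master}\\
U&=V(\ku)+V(\kd)+\frac{N_c}{2}\big[\cS-F(\qq,0)\big]+\frac{1}{2N_c}F(0,\qq),\label{U}\\
W&=F(\ku,\kd)+F(\kd,\ku)-F(\qq,0)-F(0,\qq)+\cS .\label{W}
\end{align}
The functions $F$, $\cS$ and $V$ are defined for all $\e$ in Eqs.~\eqref{Fdef}, \eqref{Sdef}
and~\eqref{Vdef}. Relative to their Born values, both octet impact factors equal $1+a_sU$, and the
singlet impact factor equals
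\begin{equation}\label{singlet}
1+a_s\Big(U+\frac{N_c}{2}\,W\Big).
\end{equation}

We now take $\ku,\kd,\qq$ non-zero and drop terms of order $\e$. The theory contains $n_l$
massless flavours and the heavy one. With $L_0=\log s_0$, $L_i=\log\kk_i^2$ and $L_q=\log\qq^2$,
the simpler ingredients are
\begin{align}
V(\kk)={}&-N_c(\kk^2)^\e\Big[\frac1{\e^2}+\frac1\e\Big(\log\frac{s_0}{\kk^2}+\frac{11}{6}
-\frac{n_l}{3N_c}\Big)-\frac{67}{18}+\frac{5n_l}{9N_c}\Big]\nonumber\\
&+\frac1{3\e}-\frac59+\frac{4}{3\kk^2}+\frac13\Big(1-\frac2{\kk^2}\Big)\phi_k\coth\frac{\phi_k}2,
\label{Vres}\\
\cS={}&\frac2{\e^2}+\frac{2L_0}{\e}-\frac{\pi^2}{3}+2L_0(L_1+L_2-L_q)+L_q(L_1+L_2)
-L_1^2-L_2^2-L_1L_2,\label{Sres}\\
F(0,\qq)={}&\Big(\frac2\e-4\Big)(\phi_q\coth\phi_q-1)+\phi_q\tanh\frac{\phi_q}{2}
+\frac{\phi_q}{\sinh\phi_q}\,\Sg\cdot\qq\nonumber\\
&+\coth\phi_q\Big[\phi_q^2+4\phi_q\log(1+e^{-\phi_q})-4\Li(-e^{-\phi_q})-\frac{\pi^2}{3}\Big].
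\label{F0res}
\end{align}

Our main result is the function $F(\va,\vb)$ for $\va\neq0$ and $\va+\vb=\qq$. Put
\begin{equation}
A=|\va|,\quad Q=\qq^2,\quad \gamma=\va\cdot\qq,\quad
x_0=-\frac{\gamma}{A},\quad x_1=x_0+A,\quad h=\sqrt{Q-x_0^2}\,.
\end{equation}
Thus $h$ is the height of the triangle $(\va,\vb,\qq)$ over the side $\va$. We find
\begin{align}
F(\va,\vb)={}&-\frac2{\e^2}-\frac2\e+f(\va,\vb)
-2\,\Sg\cdot\big[(M_0-M_1)\,\va-(M_1-M_2)\,\qq\big],\label{Fres}\\
f(\va,\vb)={}&4+\log^2A^2-\phi_b^2-2(A^2+\gamma)M_{-1}+(A^2+4\gamma+2Q+4)M_0\nonumber\\
&-2(Q+\gamma+2)M_1+QM_2,\label{fres}
\end{align}
where
\begin{align}
Q(Q+4)M_1={}&2\phi_bY_b+2\gamma\log A^2-2A\,\Xi-(\gamma^2+A^2e_h)M_{-1}+2\gamma(Q+2)M_0,
\label{M1}\\
Q(Q+4)M_2={}&\phi_bY_b-A^2\log A^2-2\gamma+A^2\gamma M_{-1}
-\big[A^2(Q+2)+2\gamma^2\big]M_0\nonumber\\
&+3\gamma(Q+2)M_1 .\label{M2}
\end{align}
It remains to give the three functions $M_{-1}$, $\Xi$, $M_0$ and the coefficient $e_h$.

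\paragraph{Non-collinear momenta, $h>0$.}
Let $\kappa^2=4/(h^2+4)$ and $\kappa'^2=1-\kappa^2$. Let $K=K(\kappa)$, $K'=K(\kappa')$ and
$E'=E(\kappa')$ be the complete elliptic integrals with these moduli. Define
\begin{equation}
\begin{gathered}
\rho=\frac{\pi}{\kappa K'},\qquad T=\frac{\pi K}{K'},\qquad p=e^{-T},\qquad
e_h=(h^2+4)\Big(1-\frac{E'}{K'}\Big),\\
\sigma(x)=\int_x^\infty\frac{\rho\,\dif x'}{\sqrt{(x'^2+h^2)(x'^2+h^2+4)}},\qquad
\zeta_n=p^ne^{-\sigma(x_1)},\qquad \eta_n=p^ne^{-\sigma(x_0)} .
\end{gathered}
\end{equation}
With $\chi(w)=\Li(w)-\Li(-w)$,
\begin{align}
M_{-1}&=\frac{4}{A\rho}\Big\{\frac{\pi^2}{4}-\sum_{n\ge0}\chi(\zeta_n)
+\sum_{n<0}\chi(1/\zeta_n)\Big\},\label{Mm1}\\
\Xi&=\rho\lim_{N\to\infty}\sum_{n=-N}^{N}\Big\{\phi_b\,\frac{1+\zeta_n^2}{1-\zeta_n^2}
+4n\log\Big|\frac{1+\zeta_n}{1-\zeta_n}\Big|\Big\},\label{Xi}\\
M_0&=\frac{4}{Y_q}\sum_{n,j\in\mathbb Z}\Big\{\cD(\eta_n,p^j)+\cD(-1/\eta_n,p^j)
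-\frac{2\,\cD(0,p^j)}{1-\eta_n^2}\Big\},\label{M0}
\end{align}
where
\begin{equation}\label{Ddef}
\cD(\alpha,\beta)=\Big[\log\Big|\frac{\alpha+\beta}{\alpha-\beta}\Big|\log|w-\alpha|
+{\rm Re}\,\Li\Big(\frac{\alpha-w}{\alpha-\beta}\Big)
-{\rm Re}\,\Li\Big(\frac{\alpha-w}{\alpha+\beta}\Big)\Big]_{w=\zeta_0}^{w=1}.
\end{equation}
These series converge geometrically for all non-collinear momenta. Their terms are
$O(p^{|n|})$, $O(|n|p^{|n|})$ after pairing $\pm n$, and $O(p^{|n|+|j|})$ respectively.
Since $h\le|\qq|$, at fixed $t$ the nome $p$ is bounded away from $1$ over the whole $\ku$ plane.
For example, $|t|\le4m^2$ implies $p\le e^{-\pi}$.

\paragraph{Collinear momenta, $h=0$.}
This case includes $F(\qq,0)$. Write $x_i=2\sinh\theta_i$ and
\begin{equation}
J(\theta,\theta')={\rm Re}\Big[\Li(e^{\theta'-\theta})-\Li(-e^{-\theta'-\theta})
-\theta\log\frac{1-e^{\theta'-\theta}}{1+e^{-\theta'-\theta}}\Big],\qquad J(0,0)=\frac{\pi^2}4 .
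\end{equation}
Then $e_h=0$ and
\begin{equation}\label{coll}
M_{-1}=\frac2A\,J(\theta_1,0),\qquad \Xi=4\theta_1\cosh\theta_1,\qquad
M_0=\frac1{\sinh\theta_0}\Big[\frac{J(\theta_1,\theta_0)}{\cosh\theta_0}-J(\theta_1,0)\Big].
\end{equation}

\medskip
The elliptic functions cannot be avoided. Call a function of $m^2$ \emph{polylogarithmic} if it is
a finite sum of products of algebraic functions, and of logarithms and multiple polylogarithms with
algebraic arguments.

\medskip\noindent{\bf Proposition.} \emph{Fix non-zero $\ku$, $\kd$ and $\qq=\ku+\kd$. The
helicity conserving $\e^0$ term of the singlet correction $U+N_cW/2$ is a polylogarithmic function
of $m^2$ if and only if $\ku$ and $\kd$ are collinear.}

\section{Derivation}\label{sec:der}

\subsection{Reduction to one function}

Let $P=2\zb+(1+\e)z^2$, $\Delta=\vl^2+z^2$, $\Delta'=\vl'^2+z^2$ and $\vv=\vl-\vl'$. The sum over
intermediate spins is
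\begin{equation}
\frac1{\zb}\sum\cL'(\vl')^*\cL(\vl)=\frac P\Delta+\frac P{\Delta'}-\frac{n(z,\vv)}{\Delta\Delta'},
\qquad n=P\vv^2+4z^2\zb-2z^2\big[1-(1+\e)z\big]\Sg\cdot\vv .
\end{equation}
We have omitted a term proportional to $[\hat l_\perp,\hat v_\perp]/(\Delta\Delta')$, which
integrates to zero. Each amplitude in \eqref{amps} is a difference, so the terms $P/\Delta$ and
$P/\Delta'$ cancel in every product. For the same reason we may subtract from the integral of the
last term its value at $\vv=0$. After the $\vl$ integration each $g^2\cL'^*\cL$ therefore contributes
$-a_s\,r(z,\vv)\,\dif z/z$, where
\begin{equation}\label{rdef}
r(z,\vv)=\int_0^1\frac{n(z,\vv)\,\dif y}{[z^2+y(1-y)\vv^2]^{1-\e}}-4\zb z^{2\e},\qquad
r(0,\vv)=2I_0(\vv).
\end{equation}
For small $\e>0$ we define
\begin{equation}\label{Fdef}
F(\va,\vb)=\int_0^1\frac{\dif z}{z}\,\big[r(z,\zb\va-z\vb)-r(0,\va)\big].
\end{equation}

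Split the real emission integrand into its $z\to0$ limit and the rest. The rest is integrable, so the
cut on $z$ can be dropped there, and it gives the functions $F$. The limit has weight
$\log(s_\Lambda/\vl^2)$, which the counterterm turns into $\frac12\log(s_0/\vl^2)$. At $z=0$ we have
$\cA_1=\cA_2$ and $\cA_1'=\cA_2'$, so a single integral arises:
\begin{equation}\label{Sdef}
\cS=\int\frac{\dif^{2+2\e}\vl}{\pi^{1+\e}\Gamma(1-\e)}\log\frac{s_0}{\vl^2}
\Big[\frac{\ku^2}{\vl^2(\vl+\ku)^2}+\frac{\kd^2}{\vl^2(\vl-\kd)^2}
-\frac{\qq^2}{(\vl+\ku)^2(\vl-\kd)^2}\Big].
\end{equation}
The colour sum is
\begin{equation}
\tfrac14\delta^{cc'}\cA_1\cA_1'^*+t^{c'}t^c\Big[\frac{N_c}2\cA_2\cA_2'^*
-\frac1{2N_c}(\cA_1-\cA_2)(\cA_1'-\cA_2')^*\Big].
\end{equation}
Reading off the differences $\vv$ from \eqref{amps}, the three products give, in units of $a_s$,
\begin{equation}\label{real}
\begin{aligned}
\cA_1\cA_1'^*&\to F(\ku,\kd)+F(\kd,\ku)-F(\qq,0)-F(0,\qq)+\cS,\\
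\cA_2\cA_2'^*&\to F(\ku,0)+F(\kd,0)-F(\qq,0)+\cS,\\
(\cA_1-\cA_2)(\cA_1'-\cA_2')^*&\to F(0,\ku)+F(0,\kd)-F(0,\qq).
\end{aligned}
\end{equation}

The virtual terms involve the same function. Let $B_\e(u)=\int_0^1\dif y\,[1+y(1-y)u]^{\e-1}$, and
let $F_0$ be the massless version of $F$, obtained with $r=PI_0(\vv)$. Elementary $z$ integrals give
\begin{align}
F(0,\kk)&=\frac{(\kk^2+2)B_\e(\kk^2)-2}{\e(1+2\e)}
+\Big[\frac{\kk^2}2+\frac{1-2\e}{1+2\e}\,\Sg\cdot\kk\Big]B_\e(\kk^2),\label{F0k}\\
F_0(\kk,0)&=I_0(\kk)\Big[2\psi(1)-2\psi(1+2\e)-\frac{3}{2(1+2\e)}\Big].
\end{align}
In Eqs.~(3.7)--(3.14) of Ref.~\cite{FFKP}, with the common loop factor $g^2/(4\pi)^{2+\e}$, the two
$1/N_c$ terms add up to $a_sF(0,\kk)/(2N_c)$. The two mass dependent $N_c$ terms add up to
$-a_sN_c[F(\kk,0)-F_0(\kk,0)]/2$, as one sees by setting their Feynman parameters equal to $z$ and
$\zb y$. The vertex, including its $s_0$ factor, is thus
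\begin{equation}\label{vertex}
gt^c\Big\{1+a_s\Big[V(\kk)+\frac{F(0,\kk)}{2N_c}-\frac{N_c}2F(\kk,0)\Big]\Big\}.
\end{equation}
Here $V$ collects $N_cF_0(\kk,0)/2$, the massless gluon term, the quark loops and the $s_0$ factor:
\begin{align}
V(\kk)={}&-\frac{N_c}2I_0(\kk)\Big[\log\frac{s_0}{\kk^2}+\frac1\e+\psi(1-\e)-\psi(1)
+2\psi(1+2\e)-2\psi(1+\e)\nonumber\\
&+\frac{11+7\e-2(1+\e)n_l/N_c}{2(1+2\e)(3+2\e)}\Big]
+\frac2\e\int_0^1\dif y\,y(1-y)\big[1+y(1-y)\kk^2\big]^\e .\label{Vdef}
\end{align}
When the vertices at $\ku$ and $\kd$ are added to \eqref{real}, all the terms $F(\kk_i,0)$ and
$F(0,\kk_i)$ cancel. This proves Eqs.~\eqref{master}--\eqref{W}.

\subsection{Expansion in $\e$}

Equation~\eqref{Vres} is the direct expansion of \eqref{Vdef}. For $u=4\sinh^2(\phi/2)$, the
substitution $2y-1=\tanh\tau\coth(\phi/2)$ gives
\begin{equation}
B_\e(u)=B+\frac{4\e}{\sinh\phi}\int_0^{\phi/2}\tau\tanh\tau\,\dif\tau+O(\e^2),\qquad
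B=\frac{\phi}{\sinh\phi}.
\end{equation}
The integral equals one eighth of the square bracket in \eqref{F0res}, as differentiation shows.
Then \eqref{F0k} gives \eqref{F0res}.

The integral $\cS$ also occurs in the massless case~\cite{FFKP}. Differentiating the one-loop
two-point integral with respect to an exponent shows that its first two terms are
\begin{equation}\label{S12}
I_0(\kk_i)\big[L_0-L_i+\psi(1-\e)-\psi(1)-\psi(\e)+\psi(2\e)\big].
\end{equation}
In the third term, first replace $\log\vl^2$ by $L_1$ on the half-space nearer to $-\ku$ and by $L_2$
on the other half. By symmetry this gives $-I_0(\qq)[L_0-(L_1+L_2)/2]$. The remainder converges at
$\e=0$. In complex notation set $w=(l+k_1)/(l-k_2)$ and $\tau=\log|w|^2$. The measure becomes
$\dif\tau$ times the average over $\arg w$, and the average of $\log\vl^2$ is
$\max(L_1,L_2+\tau)-\max(0,\tau)$. The remainder is therefore $(L_1-L_2)^2/2$, and the sum of all
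pieces is \eqref{Sres}.

For $\va\ne0$, put $u=(\va/z-\qq)^2$ in \eqref{Fdef}. Then
\begin{equation}
r=z^{2\e}\Big\{\Big[Pu+4\zb-2\big(1-(1+\e)z\big)\,\Sg\cdot(\va-z\qq)\Big]B_\e(u)-4\zb\Big\}.
\end{equation}
Small $z$ corresponds to large $u$. In the Mellin--Barnes representation
\begin{equation}
B_\e(u)=\int_{{\rm Re}\,\tau=-1/2}\frac{\dif\tau}{2\pi i}\,u^\tau\,
\frac{\Gamma(-\tau)\Gamma(1-\e+\tau)\Gamma^2(1+\tau)}{\Gamma(1-\e)\Gamma(2+2\tau)}
\end{equation}
we move the contour to ${\rm Re}\,\tau=-3/2$. This gives
$uB_\e=u^\e\,\Gamma^2(\e)/\Gamma(2\e)-2/\e+O(u^{-1/2})$, uniformly for $0<\e\le1/4$. Hence, again
uniformly,
\begin{equation}
r-r(0,\va)=-4(1+1/\e)\,z^{2\e}+O(z\log z).
\end{equation}
The first term integrates to $-2/\e^2-2/\e$. In the rest we may set $\e=0$ under the integral.
This yields \eqref{Fres} with
\begin{equation}\label{fint}
M_n=\int_0^1\dif z\,z^{n-1}B,\qquad
f=\int_0^1\frac{\dif z}z\Big\{\big[2\zb(u+2)+z^2u\big]B+4z-4\log\frac{A^2}{z^2}\Big\}.
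\end{equation}

\subsection{Relations between the moments}

Change variable to $x$, with $\xi\equiv x-x_0=A/z$. Then $u=x^2+h^2$, which equals $\vb^2$ at $x_1$
and $Q$ at $x_0$. With $Y=2\sinh\phi$ we have
\begin{equation}\label{curve}
Y^2=(x^2+h^2)(x^2+h^2+4),\quad B=\frac{2\phi}Y,\quad \frac{\dif\phi}{\dif x}=\frac{2x}Y,\quad
M_n=A^n\int_{x_1}^\infty\frac{B\,\dif x}{\xi^{n+1}} .
\end{equation}
For $h>0$ the first equation defines an elliptic curve.

The square bracket in \eqref{fint} is
\begin{equation}
2x\xi-2(A^2+\gamma)/z+(A^2+4\gamma+2Q+4)-2(Q+\gamma+2)z+Qz^2 .
\end{equation}
Since $2xB=\dif\phi^2/\dif x$, the first term and the logarithm in \eqref{fint} together integrate to
$\log^2A^2-\phi_b^2$. This proves \eqref{fres}.

Inserting $u=\xi^2+2x_0\xi+Q$ in $Y^2=u(u+4)$ and differentiating, we obtain
\begin{align}
\frac{\dif}{\dif x}\frac{\phi Y}{\xi}&=\frac{2x}\xi+\frac B2\Big[x^2-x_0^2-\frac{2x_0(Q+2)}\xi
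-\frac{Q(Q+4)}{\xi^2}\Big],\label{ibp1}\\
\frac{\dif}{\dif x}\frac{\phi Y}{\xi^2}&=\frac{2x}{\xi^2}-B\Big[x_0+\frac{Q+2+2x_0^2}\xi
+\frac{3x_0(Q+2)}{\xi^2}+\frac{Q(Q+4)}{\xi^3}\Big].\label{ibp2}
\end{align}
Integrate both from $x_1$ to $X\to\infty$, using $\phi(X)=2\log X+O(X^{-2})$ and
$Y/\xi=X+x_0+O(1/X)$. Equation~\eqref{ibp2} gives \eqref{M2}. Equation~\eqref{ibp1} gives
\eqref{M1}, provided that $\Xi$ is defined by
\begin{equation}\label{Xidef}
\int_{x_1}^X(x^2+e_h)B\,\dif x=2X\big[\phi(X)-2\big]+4x_1-2\,\Xi+o(1).
\end{equation}

\subsection{The three remaining integrals}

Let $h>0$. The inverse of $\sigma(x)$ is $x=(2/\kappa)\,{\rm cs}(2K'\sigma/\pi,\kappa)$. The real $x$
axis corresponds to $0<\sigma<T$, and $B\,\dif x=-2\phi\,\dif\sigma/\rho$. The function $x(\sigma)$ is
odd, has period $T$, and changes sign under $\sigma\to\sigma+i\pi$. Its poles are simple and lie at
$T\mathbb Z+i\pi\mathbb Z$, with residue $\rho$ at the origin.

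Write $\sigma_n=\sigma+nT$ and $\tau_n=\sigma(x_0)+nT$. Define
\begin{equation}
S=\sum_n\frac1{\sinh\sigma_n},\qquad C=\sum_n\coth\sigma_n,\qquad
\lambda_n=\log\coth\frac{|\sigma_n|}2 ,
\end{equation}
with sums taken symmetrically over $\mathbb Z$. Note that $C(\sigma+T)=C(\sigma)+2$ and
$\lambda_n'=-1/\sinh\sigma_n$. We need four identities:
\begin{gather}
x=\rho S,\qquad x^2+e_h=-\rho^2C',\qquad SC=-S'-2\sum_n\frac n{\sinh\sigma_n},\label{ids}\\
\frac{Y_q}{\rho\,(x-x_0)}=\sum_n\Big[\frac{\cosh\tau_n}{\sinh\tau_n-\sinh\sigma}-\coth\tau_n\Big].
\label{id4}
\end{gather}
In each identity the two sides have the same principal parts. For \eqref{id4} the residues are $-1$ at
$\tau_n$ and $+1$ at $i\pi-\tau_n$. The difference of the two sides has periods $T$ and $2\pi i$, so it
is a constant.

In the first and third identities the difference changes sign under $\sigma\to\sigma+i\pi$, so the
constant is zero. In \eqref{id4} both sides vanish at $\sigma=0$. For the second identity we average
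along the line $\sigma=T/2+i\pi y/(2K')$, on which $x=-ih\,{\rm sn}(y,\kappa')$. The mean of $x^2$ is
$-e_h$ and the mean of $C'$ is zero, so this constant vanishes too.

Integrating $\dif\phi/\dif\sigma=-2S$ gives
\begin{equation}\label{phisum}
\phi=2\sum_n\lambda_n .
\end{equation}
There is no additive constant. Indeed, on the same line $\sinh(\phi/2)=(h/2)\,{\rm cn}(y,\kappa')$, so
both sides of \eqref{phisum} change sign when continued from $\sigma$ to $\sigma+i\pi$.

We can now integrate term by term.
\begin{itemize}
\item We have $M_{-1}=(2/A\rho)\int_0^{\sigma(x_1)}\phi\,\dif\sigma$. Using \eqref{phisum},
$\dif\chi(e^{-y})/\dif y=-\log\coth(y/2)$ and $\chi(1)=\pi^2/4$, we obtain \eqref{Mm1}. The boundary
terms at $\sigma=0$ cancel between $n$ and $-n$.

\item By \eqref{ids},
\begin{equation}
\phi\,(x^2+e_h)=\rho^2\frac{\dif}{\dif\sigma}\Big[2S-\phi\,C-4\sum_nn\lambda_n\Big].
\end{equation}
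At $x=X\to\infty$ we have $\rho C=X+O(1/X)$ and $\sum n\lambda_n\to0$. Comparison with
\eqref{Xidef} gives $\Xi=\rho\,[\phi\,C+4\sum n\lambda_n]$ at $\sigma=\sigma(x_1)$, which is
\eqref{Xi}.

\item In $M_0=(2/\rho)\int_0^{\sigma(x_1)}\phi\,\dif\sigma/(x-x_0)$ we insert \eqref{id4} and
\eqref{phisum}, and set $w=e^{-\sigma}$. The $n$th term of \eqref{id4}, times $-\dif\sigma$, becomes
\begin{equation}
\frac{\dif w}{w-\eta_n}+\frac{\dif w}{w+1/\eta_n}-\frac{2}{1-\eta_n^2}\frac{\dif w}{w},
\end{equation}
and $\lambda_{-j}=\log|(w+p^j)/(w-p^j)|$. No pole lies in $[\zeta_0,1]$, because
$\sigma(x_1)<\sigma(x_0)<T$. Differentiation of \eqref{Ddef} shows that
$\cD(\alpha,\beta)=\int_{\zeta_0}^1\log|(w+\beta)/(w-\beta)|\,\dif w/(w-\alpha)$. This gives
\eqref{M0}.
\end{itemize}
For large $|n|$, both $\lambda_n$ and the $n$th term of \eqref{id4} are $O(p^{|n|})$, uniformly on the
integration range. This justifies the termwise integration and gives the stated rates of convergence.

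For $h=0$, set $x=2\sinh\theta$, so that $B\,\dif x=2\theta\,\dif\theta/\sinh\theta$. Then \eqref{coll}
follows from partial fractions in $\sinh\theta$ and from
\begin{equation}
\partial_\theta J(\theta,\theta')=-\frac{\theta\cosh\theta'}{\sinh\theta-\sinh\theta'},\qquad
\int x^2B\,\dif x=8(\theta\cosh\theta-\sinh\theta).
\end{equation}

\section{Proof of the Proposition}\label{sec:nogo}

For collinear momenta the claim follows from \eqref{coll}. For non-collinear momenta, all terms of the
singlet correction are polylogarithmic except possibly
$G=f(\ku,\kd)+f(\kd,\ku)$. We restore the mass, put $\nu=-4m^2$, and suppose that $G(\nu)$ is
polylogarithmic.

The branches of a polylogarithmic function span a finite-dimensional space. On a finite cover of the
$\nu$ plane they are combinations, with single-valued coefficients, of iterated integrals of meromorphic
forms. Such integrals have unipotent monodromy. Hence every monodromy eigenvalue is a root of unity.
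This stays true if we adjoin algebraic functions, or pass to invariant subspaces and quotients. We shall
find the eigenvalue $3+2\sqrt2$.

\paragraph{The first discontinuity.}
The function $B(u)$ has a cut along $u\le-4$, with discontinuity $\pm4\pi i/Y$. Here
$u=-4(x^2+h^2)/\nu$. For $\nu>\max(\ku^2,\kd^2,\qq^2)$, the part of the range $x>x_1$ that lies on the
cut is $x>x_+=\sqrt{\nu-h^2}$. Equation~\eqref{fint} gives
\begin{equation}
{\rm Disc}\,f=\pm4\pi i\lim_{X\to\infty}\Big[\int_{x_+}^X\Omega-2\log\frac XA\Big],\qquad
\Omega=\frac{(2\zb+z^2)(x^2+h^2)-\zb\nu}{(x-x_0)\,y}\,\dif x ,
\end{equation}
with $z=A/(x-x_0)$. The form $\Omega$ is meromorphic on the curve
${\cal E}_\nu:\ y^2=(x^2+h^2)(x^2-x_+^2)$.

\paragraph{The second discontinuity.}
Let $\va$ be the longer of $\ku,\kd$. Then $\va\cdot\qq>0$, so $x_0\neq0$. Continue ${\rm Disc}\,G$
through the upper half plane to the vicinity of $\nu=h^2$, and then once around that point. This
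exchanges $x_+$ and $-x_+$. The contribution of $f(\va,\vb)$ changes by a non-zero multiple of the
half-period
\begin{equation}
\Pi(\nu)=\int_{-x_+}^{x_+}\Omega,\qquad
\Pi(h^2)=\pm\frac{i\pi h}{x_0}\,(1-z_*+z_*^2)\neq0,\qquad z_*=-\frac A{x_0}.
\end{equation}
If $|\va|=|\vb|$, then $f(\vb,\va)=f(\va,\vb)$ and the change is doubled. If $|\va|>|\vb|$, the other
ordering has height $h'=h|\va|/|\vb|>h$. Its lower endpoint $i\sqrt{h'^2-\nu}$ then meets no other
singularity, so its contribution is holomorphic at $\nu=h^2$. In both cases $\Pi$ is a linear
combination of branches of $G$.

\paragraph{The monodromy.}
The residues of $\Omega$ are algebraic in $\nu$. They span a space ${\cal R}$ that is invariant under
monodromy. Integration of $\Omega$ defines a linear map from $H_1({\cal E}_\nu,\mathbb C)$ to germs of
functions modulo ${\cal R}$, and this map commutes with monodromy.

The map is not zero. By the Picard--Lefschetz formula, a period over a cycle that crosses the vanishing
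cycle once gains $\pm2\Pi$ at each turn around $\nu=h^2$. It thus has infinitely many branches, and
cannot lie in ${\cal R}$.

Around $\nu=h^2$ two branch points are exchanged. Around $\nu=0$ the pairs $(x_+,ih)$ and
$(-x_+,-ih)$ each make a full turn. In the basis of cycles around $[-x_+,x_+]$ and $[x_+,ih]$, these
two loops act on $H_1$ as
\begin{equation}
{\sf M}_h=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
{\sf M}_0=\begin{pmatrix}1&0\\-4&1\end{pmatrix}.
\end{equation}
The matrices have no common eigenvector, so $H_1$ is irreducible. The map is therefore injective, and
the branches of $\Pi$ span its image. But ${\sf M}_h^{-1}{\sf M}_0$ has trace $6$ and determinant $1$,
so it has the eigenvalue $3+2\sqrt2$. This is not a root of unity, and $G$ is not polylogarithmic.
\hfill$\square$

\section{Known limits}\label{sec:lim}

Like any impact factor of a coloured particle, $\Phi$ retains infrared poles. Limits in which a momentum
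or the mass vanishes must therefore be taken in Eqs.~\eqref{master}--\eqref{W} before expanding in $\e$.

\paragraph{Forward scattering.}
Let $\ku=-\kd=\kk$. As in Refs.~\cite{CDR,CDRproc}, put $R=\kk^2/(4m^2)$ and
$Z=(\sqrt{1+R}+\sqrt R)^{-1}$. Also put $\theta=-\log Z$ and $L=\log4R$. The moments \eqref{fint} are
\begin{equation}
M_{-1}=\frac{J(\theta,0)}{\sqrt R},\qquad M_0=\theta\coth\theta-\frac L2,\qquad
M_1=\frac{1+\theta\coth\theta-\sqrt R\,J(\theta,0)}2 .
\end{equation}
The helicity flip terms cancel between the two orderings, and \eqref{fres} becomes
\begin{align}
\tfrac12f(\kk,-\kk)={}&\tfrac12L^2-L+1-RL-(1+2R)\sqrt{\frac{1+R}R}\,\log Z-2\log^2Z\nonumber\\
&-3\sqrt R\,\Big[\Li(Z)-\Li(-Z)+\log Z\,\log\frac{1-Z}{1+Z}\Big].
\end{align}
Since $F_0(\kk,-\kk)=(\e-3)I_0(\kk)/2$, the mass of the external quark changes \eqref{singlet} by
\begin{equation}
a_sN_c\Big[-\frac2{\e^2}+\frac1\e+f(\kk,-\kk)+3L-1\Big].
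\end{equation}
This agrees, poles included, with $\Delta F_{\sf q}/h^{(0)}$ in Eq.~(4.11) of Ref.~\cite{CDR}. The step
functions in the final formula of Refs.~\cite{CDR,CDRproc} come from their mass dependent energy scale
and from their separation of the singular part. Those papers treat all flavours in the quark loop as
massless, whereas \eqref{Vres} keeps the mass there too.

\paragraph{Abelian part.}
The coefficient of $a_sC_F$ in \eqref{singlet} is $-F(0,\qq)$. With $1/\e\to2\log(m/\lambda)$, where
$\lambda$ is a photon mass, its helicity conserving part reproduces the one-loop Dirac form factor in
Eq.~(9) of Ref.~\cite{KLS}. Its helicity flip part gives the Pauli form factor
$(\alpha/2\pi)\,\phi_q/\sinh\phi_q$.

\paragraph{Massless octet.}
Replace $F$ by $F_0$ in \eqref{U}, take all flavours massless and use \eqref{S12}. The result is
Eq.~(4.1) of Ref.~\cite{strong}, to all orders in $\e$.

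\end{document}
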